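# Toroidal Orbifolds: Twisted Complex Structure Moduli, Periods and Applications to Moduli Stabilization

Claude

*Autonomous unpublished manuscript*

## Summary

Blowing up a toroidal orbifold gives a Calabi–Yau manifold, but only on the locus where the twisted complex structure moduli vanish. We extend the construction away from this locus and determine the variation of Hodge structure to all orders in these moduli. This is done for every Abelian point group in $SU(3)$ without invariant vector, for every lattice and with arbitrary roto-translations.

The answer is governed by the directions of the fixed lines which carry no fixed points. If these lines are parallel, the periods and the Kähler potential have a closed form. If they are not, we give explicit toric complete intersections which contain all twisted moduli. We then prove a necessary and sufficient condition for the moduli space to be locally symmetric.

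Fifteen of the standard Coxeter orbifolds have twisted complex structure moduli. Fourteen of them have symmetric moduli spaces. For the last one, $\mathbb Z_{6-II}$ with Hodge numbers $(35,11)$, all 24 periods are given. As an application, four further models are shown to fail the KKLT stability test when the instanton prefactors are constant.

## 1 Introduction and Overview

Reffert's thesis [1], together with [2], resolves 26 toroidal orbifolds and computes their intersection rings. This yields the Kähler potential of the Kähler moduli. For the complex structure, only the untwisted moduli are treated. The period integrals and the twisted part of the Kähler potential are left there as open problems, and for this reason fifteen models could not be tested as KKLT candidates.

Several special cases are understood.

- Borcea and Voisin [3] studied quotients of $K3\times T^2$ by an involution. For automorphisms of higher order, families over complex balls were found by Rohde, Garbagnati, van Geemen and Cattaneo [4]. Chapter 3 applies their construction, and Section 5.1 uses their idea of an automorphism which survives all deformations.
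- Donagi and Wendland [5] identified some $\mathbb Z_2\times\mathbb Z_2$ orbifolds with Borcea–Voisin manifolds, with Schoen's fiber product and with its quotients. The global moduli spaces of those without twisted complex structure moduli are given in [6].
- Blaszczyk, Groot Nibbelink and Ruehle [7] wrote resolved orbifolds as toric complete intersections. We use the same kind of coordinates on elliptic curves. In their models the twisted complex structure moduli are invisible.
- For other Calabi–Yau manifolds, non-polynomial deformations have been made polynomial by changing the embedding [8].

To our knowledge there has been no general construction of the twisted deformations, and no criterion for the type of their special geometry. We give both for all 138 Abelian space groups with $\mathcal N=1$ in the classification [9]. The proofs do not use that computer classification.

Chapter 2 fixes the notation and states the results. Chapter 3 treats lines of one direction and Chapter 4 lines of several directions. Chapter 5 proves the symmetry criterion. Chapter 6 turns to flux compactifications.

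# Part I. The Geometry of the Twisted Moduli

## 2 At the orbifold point

### 2.1 Space groups and free lines

The space group $\Gamma$ acts on $\mathbb C^3$ by
$$z_j\mapsto\chi_j(\gamma)z_j+\lambda_j(\gamma),\qquad\chi_1\chi_2\chi_3=1,$$
and no character $\chi_j$ is trivial. Let $\Lambda$ be its lattice and $P=\Gamma/\Lambda$ its point group. Let $X$ be any projective crepant resolution of $Y=\mathbb C^3/\Gamma$.

The local deformation space $\mathcal M$ of $X$ is smooth of dimension $h=h^{2,1}(X)$. It carries the Kähler potential and the Yukawa coupling
$$K=-\ln\Big(i\int\Omega\wedge\bar\Omega\Big),\qquad\kappa(u,v,w)=\int\Omega\wedge\partial_u\partial_v\partial_w\Omega .$$

We use the following terms.

- $R_j\subset\Gamma$ is the normal subgroup acting trivially on $z_j$. Its linear parts form a cyclic group of order $n_j$. An element of $R_j$ which is not a translation is a rotation about a line parallel to the $z_j$-axis, called a *$j$-line*.
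- A $j$-line $L$ is *free* if $\chi_j=1$ on its setwise stabilizer. Its image in $Y$ is then an elliptic curve $C_L$ of $A_{k_L-1}$ singularities which meets no other singular stratum. We call $k_L$ its *order*.
- $D\subset\{1,2,3\}$ is the set of directions of the free lines.
- The axis $j$ is *real* if $\chi_j^2=1$. There is at most one real axis unless $P=\mathbb Z_2\times\mathbb Z_2$.

Let $\Gamma_j$ be the image of $\Gamma$ acting on $z_j$. If $j$-lines exist, the $z_j$-axis and the hyperplane $z_j=0$ are spanned by lattice vectors, so $\Gamma_j$ is a plane crystallographic group. If there are lines of two directions, this holds for all three $j$.

A *center* of $\Gamma_j$ is an orbit of rotation centers, and $m_p$ denotes the order of the center $p$. The possible signatures are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. The group is generated by one rotation for each center, subject to their orders and to their product being one. In the last three cases we call the centers, and the corresponding generators, $a,b,c$. The presentations give the following facts, where $\langle\!\langle\ \rangle\!\rangle$ denotes normal closure.

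**(G)** Any one generator can be omitted. In $(2,2,2,2)$ the normal closure of two generators is proper. In $(2,4,4)$, $\langle\!\langle b\rangle\!\rangle$ contains $c^2$, and $\langle\!\langle a\rangle\!\rangle$ has rotations only at $a$. In $(2,3,6)$, $\langle\!\langle a\rangle\!\rangle$ contains $c^3$, $\langle\!\langle b\rangle\!\rangle$ contains $c^2$, and $\langle\!\langle c\rangle\!\rangle$ is the whole group.

A 1-line and a 2-line in the same plane $z_3=p$ intersect. This gives the following rule, and its permutations.

**(F)** If the plane $z_3=p$ contains a free 1-line, it contains no 2-line. Equivalently, the image of $R_2$ in $\Gamma_3$ has no rotation about $p$.

### 2.2 The three-forms

The exceptional ruled surfaces over the curves $C_L$ give an orthogonal decomposition
$$H^3(X,\mathbb Q)=H^3(T^6,\mathbb Q)^P\oplus\bigoplus_L H^1(C_L,\mathbb Q)\otimes A_{k_L-1}.\tag{2.1}$$
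The sum runs over the orbits of free lines, and $A_{k-1}$ is the lattice of exceptional curves. The summands inject because their intersection forms are nondegenerate. They exhaust $H^3$ because the Hodge numbers of $X$ are the orbifold Hodge numbers [10].

Accordingly, the tangent space of $\mathcal M$ is $T_0\oplus T_1\oplus T_2\oplus T_3$. Here $T_j$ comes from the free $j$-lines, and $T_0$ contains one untwisted modulus $U_j$ for each real axis. If $D$ is empty, the torus itself provides all deformations. We assume from now on that $D\neq\emptyset$.

### 2.3 The results

**Theorem 1.** *Exactly one of the following cases occurs.*

*(i) $D=\{j\}$ and the axis $j$ is real. Then $\mathcal M$ is open in*
$$\frac{SU(1,1)}{U(1)}\times\frac{SO(2,h-1)}{SO(2)\times SO(h-1)}.$$
*In a flat basis, with $x\in\mathbb C^{h-1}$,*
$$\Omega=\big(1,\,x,\,\tfrac12x\cdot x\big)\otimes(1,U),\qquad K=-\ln\operatorname{Im}U-\ln\big(1-|x|^2+\tfrac14|x\cdot x|^2\big).\tag{2.2}$$

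*(ii) Either $D=\{j\}$ and the axis $j$ is not real, or $|D|=2$ and $\Gamma$ contains a rotation of order at least three about a line of the third direction. Then $\mathcal M$ is open in the ball $SU(1,h)/U(h)$. With constant classes $\Omega_0,\Psi_a$,*
$$\Omega=\Omega_0+\sum_{a=1}^hx^a\Psi_a,\qquad K=-\ln(1-|x|^2).\tag{2.3}$$

*(iii) In all other cases $\mathcal M$ is not locally symmetric.*

**Theorem 2.** *Let $|D|\ge2$. If $\Gamma$ is generated by rotations about free lines, the complete family over $\mathcal M$ is, up to flops, a simultaneous resolution of the complete intersections (4.2) or (4.3) below. For general $\Gamma$, the space $\mathcal M$ and its variation of Hodge structure are the invariant parts of such a family under a finite group.*

### 2.4 Changing the resolution

We use two known facts.

- For a threefold with Gorenstein quotient singularities, the local $G$-Hilbert schemes glue to a canonical crepant resolution, projective over the threefold [11].
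- Two projective crepant resolutions are related by flops. Flops identify the deformation spaces and the variations of Hodge structure on $H^3$ [12].

**Lemma 2.1.** *Let $Y_b$ be a locally trivial family of compact threefolds with Gorenstein quotient singularities, where $Y_0$ is a projective crepant partial resolution of $Y$. The family induces a map from its base to $\mathcal M$. The pulled-back variation contains $H^3(Y_b)$. For each unresolved free line it also contains the orthogonal subvariation $H^1(C_{L,b})\otimes A_{k_L-1}$.*

*Proof.* By local triviality, the canonical resolutions form a smooth family. Its central fiber differs from $X$ by flops. The subvariations are given by pull-back and by the Gysin maps of the exceptional surfaces. ∎

## 3 One direction at a time

### 3.1 A K3 surface and a torus

Suppose that 3-lines exist. The group $R_3$ acts crystallographically on $(z_1,z_2)$, with nontrivial cyclic point group in $SU(2)$. So the minimal resolution $\Sigma$ of $\mathbb C^2/R_3$ is a K3 surface.

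Let $\Lambda_3$ be the lattice of translations along the third axis, $E=\mathbb C/\Lambda_3$ and $G=\Gamma/R_3\Lambda_3$. Then $(\Sigma\times E)/G$ is a crepant partial resolution of $Y$. Put
$$V=\{x\in H^2(\Sigma,\mathbb C):\gamma^*x=\chi_3(\gamma)^{-1}x\}.$$
This space contains the holomorphic two-form $\omega_0$, and
$$H^3(\Sigma\times E)^G=V\otimes dz_3\ \oplus\ \bar V\otimes d\bar z_3.\tag{3.1}$$
The stabilizer of a 3-line acts diagonally, so it preserves each exceptional curve over the line. These curves therefore contribute to $V$ exactly when the line is free. Thus (3.1) is the part of (2.1) belonging to $T_0\oplus T_3$.

By the local Torelli theorem, the $G$-equivariant deformations of $\Sigma$ are parametrized by the classes $[\omega]\in\mathbb P(V)$ near $[\omega_0]$ with $\omega^2=0$. If the axis is real, $G$ acts on $E$ by signs and translations, so the modulus $U$ of $E$ may vary as well. The first derivatives of $\Omega=\omega\wedge dz_3$ give a basis of the $(2,1)$-part of (3.1). Lemma 2.1 now yields the following.

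**Proposition 3.1.** *For each $j\in D$, this construction gives a submanifold $\mathcal M_j\subset\mathcal M$ with tangent space $T_0\oplus T_j$. Along $\mathcal M_j$, the variation is the orthogonal sum of $H^3(\Sigma\times E)^G$ and the summands of the free lines of the other directions.*

### 3.2 Parallel lines

If $D=\{3\}$, then $\mathcal M_3=\mathcal M$ and $\dim V=h+1$.

For a real axis, $V$ is defined over $\mathbb Q$. It contains $\omega_0$ and $\bar\omega_0$ and is orthogonal to an invariant Kähler class, so its signature is $(2,h-1)$. Normalize $\omega_0\cdot\bar\omega_0=1$, and choose a real basis of the orthogonal complement with $e_a\cdot e_b=-\delta_{ab}$. The equation $\omega^2=0$ is solved by
$$\omega=\omega_0+x^ae_a+\tfrac12(x\cdot x)\,\bar\omega_0 .$$
This gives (2.2).

For a non-real axis, $V$ is isotropic, and its Hermitian form has signature $(1,h)$. So $\omega$ varies freely in $\mathbb P(V)$, which gives (2.3). This proves Theorem 1 for $|D|=1$.

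### 3.3 Example: the Coxeter orbifolds

The free lines of these models are listed in Appendix B of [1]. Theorem 1 gives the following table.

| Point group | Lattice | $D$ | $h$ | Case |
|---|---|---|---|---|
| $\mathbb Z_4$ | $SU(2)\times SU(4)\times SO(5)$ | 3 | 3 | (i) |
| $\mathbb Z_4$ | $SU(2)^2\times SO(5)^2$ | 3 | 7 | (i) |
| $\mathbb Z_{6-I}$ | $G_2\times SU(3)^2$ | 3 | 1 | (ii) |
| $\mathbb Z_{6-I}$ | $SU(3)\times G_2^2$ | 3 | 5 | (ii) |
| $\mathbb Z_{6-II}$ | $SU(3)\times SO(8)$ | 2 | 5 | (ii) |
| $\mathbb Z_{6-II}$ | $SU(2)^2\times SU(3)^2$ | 3 | 7 | (i) |
| $\mathbb Z_{6-II}$ | $SU(2)^2\times SU(3)\times G_2$ | 2, 3 | 11 | (iii) |
| $\mathbb Z_{8-I}$ | $SO(5)\times SO(9)$ | 2 | 3 | (ii) |
| $\mathbb Z_{8-II}$ | $SU(2)\times SO(10)$ | 3 | 3 | (i) |
| $\mathbb Z_{8-II}$ | $SO(4)\times SO(9)$ | 3 | 7 | (i) |
| $\mathbb Z_{12-I}$ | $E_6$ | 2 | 1 | (ii) |
| $\mathbb Z_{12-I}$ | $SU(3)\times F_4$ | 2 | 5 | (ii) |
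| $\mathbb Z_{12-II}$ | $SO(4)\times F_4$ | 3 | 7 | (i) |
| $\mathbb Z_2\times\mathbb Z_6$ | $SU(2)^2\times SU(3)\times G_2$ | 1 | 3 | (i) |
| $\mathbb Z_3\times\mathbb Z_6$ | $SU(3)\times G_2^2$ | 1 | 1 | (ii) |

In case (ii) the Yukawa coupling vanishes identically. As in [4], those seven families therefore have no point of maximal unipotent monodromy.

## 4 Several directions at once

In this chapter $|D|\geq2$.

### 4.1 Passing to a smaller group

Let $N_j$ be the normal subgroup generated by the rotations about free $j$-lines. Then $\Gamma'=N_1N_2N_3$ is a space group of the same kind, and it is generated by rotations about its own free lines.

Let $X'$ be the canonical resolution of $\mathbb C^3/\Gamma'$. The finite group $G'=\Gamma/\Gamma'$ acts on $X'$. Apply (2.1) to $X'$ and take invariants. A line contributes exactly when it is free for $\Gamma$, and then its order is the same for both groups. Hence $H^3(X')^{G'}=H^3(X)$.

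Lemma 2.1, applied to the quotients of the equivariant deformations of $X'$, gives
$$\mathcal M\cong\mathcal M(X')^{G'}.\tag{4.1}$$
This proves the last assertion of Theorem 2. For the rest of the chapter we take $\Gamma=\Gamma'$.

### 4.2 Where the free lines sit

Let $k_i$ be the order of the group of linear parts of $N_i$, and let $N_{ij}$ be the image of $N_i$ in $\Gamma_j$.

Suppose $1,2\in D$, so that $\Gamma_3=N_{13}N_{23}$. Let $A$ and $B$ be the sets of centers of $\Gamma_3$ lying under free 1-lines and free 2-lines. By (F), $N_{23}$ has no rotation at a center in $A$, and $N_{13}$ has none at a center in $B$. Up to exchanging the two directions, (G) leaves these possibilities:

| Signature | $(k_1,k_2)$ | Centers |
|---|---|---|
| $(2,2,2,2)$ | $(2,2)$ | $A$ has two elements, $B$ has one or two |
| $(3,3,3)$ | $(3,3)$ | $A=\{a\}$, $B=\{b\}$ |
| $(2,3,6)$ | $(2,3)$ | $A=\{a\}$, $B=\{b\}$ |
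| $(2,4,4)$ | $(2,4)$ | $A=\{a\}$, and all rotations of order four in $N_2$ lie over $b\in B$ |

**Lemma 4.1.** *$\Gamma$ contains the product of the three lattices $[\Gamma_j,\Gamma_j]$.*

*Proof.* The subgroup $[N_1,N_2]$ acts only on $z_3$. We claim that $\Gamma_3/[N_{13},N_{23}]$ is Abelian. In the triangle cases it is generated by the commuting elements $a$ and $b$. In the first case it is generated by $a,a'\in A$ and a central $b\in B$, and the relation $(aa'b)^2=1$ makes $a$ and $a'$ commute. So $[\Gamma_3,\Gamma_3]\subset\Gamma$.

If $|D|=3$, this argument applies to every axis. If $D=\{1,2\}$, then $N_2$ maps onto $\Gamma_1$. Its commutator subgroup maps onto $[\Gamma_1,\Gamma_1]$, with $z_3$-components in $[\Gamma_3,\Gamma_3]\subset\Gamma$. The second axis is treated in the same way. ∎

Form a graph whose vertices are the centers of the three groups $\Gamma_j$. Each free line gives an edge joining the two centers over which it lies. Below, a *component* is a connected component with at least one edge. By (F), all edges of a component have the same direction.

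Call $\Gamma$ *exceptional* if $|D|=2$ and some $k_i=4$.

**Lemma 4.2.** *Suppose $\Gamma$ is not exceptional. Then all free lines of a component have the same order, and every fixed line over two centers of that component is free.*

*Proof.* Consider a component of direction 3.

Suppose $k_3$ is 2 or 3. The first claim is clear. By the table, the centers in one transverse plane, say that of $z_1$, have order $k_3$. Let $\gamma$ stabilize a 3-line over $(p,q)$. After multiplying by a rotation about this line, $\gamma$ acts trivially on $z_1$. If $\chi_3(\gamma)\ne1$, then $\gamma$ is a rotation about a 1-line in the plane $z_2=q$. This contradicts (F).

Suppose $k_3=4$ and $|D|=3$. Both transverse planes have signature $(2,4,4)$. The half-turn at $a_1$ acts trivially on $z_2$. On $\mathbb C/[\Gamma_1,\Gamma_1]$ it exchanges the two points over $b_1$, and also the two points over $c_1$. The same holds for $a_2$. So the lines over a given pair of centers form one orbit.

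The product of a rotation of order four over $(b_1,b_2)$ and a half-turn at $a_2$ has $\chi_3=-1$. Up to a translation from Lemma 4.1, it preserves a line over $(b_1,c_2)$. These lines are therefore not free, and neither are those over $(c_1,b_2)$. The components are $\{b_1,b_2\}$ and possibly $\{c_1,c_2\}$, and the claims follow. ∎

### 4.3 The equations

The elliptic curve $E_j=\mathbb C/[\Gamma_j,\Gamma_j]$ has one homogeneous coordinate $\xi_p$ for each center $p$, which vanishes simply over $p$. For the four signatures the weights are $(1,1,1,1)$, $(1,1,1)$, $(2,1,1)$ and $(3,2,1)$. The only relations are linear ones, which say that the powers $\xi_p^{m_p}$ span a pencil. A rotation by $\eta$ about $p$ acts as $\xi_p\mapsto\eta\xi_p$.

Assume first that $\Gamma$ is not exceptional. By the two lemmas, $Y=(E_1\times E_2\times E_3)/H$, where
$$H=\prod_I\Big\{(\eta_p)_{p\in I}:\ \eta_p^{k_I}=1,\ \prod_{p\in I}\eta_p=1\Big\}.$$
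Here $I$ runs over the components, and $k_I$ is the order of the lines in $I$.

The invariants are generated by $s_I=\prod_{p\in I}\xi_p$, by $y_p=\xi_p^{k_I}$ for $p\in I$, and by the remaining $\xi_p$. Besides the relations of the three curves, they satisfy only $s_I^{k_I}=\prod y_p$. We deform these equations to
$$F_I:=s_I^{k_I}+\sum_{i=2}^{k_I}\alpha_{I,i}\,s_I^{k_I-i}-\prod_{p\in I}y_p=0.\tag{4.2}$$
Each $\alpha_{I,i}$ is a polynomial in the invariants with the multidegree of $s_I^i$.

**Lemma 4.3.** *The values of $\alpha_{I,i}$ on the free lines of $I$ can be prescribed independently.*

*Proof.* Let $I$ have direction 3. Then $s_I$ is a product of sections of line bundles $\mathcal L_1$ on $E_1$ and $\mathcal L_2$ on $E_2$, with reduced zero divisors $Z_1,Z_2$. For $i\ge2$,
$$H^1\big(\mathcal L_j^i(-Z_j)\big)=H^1(\mathcal L_j^{i-1})=0 .$$
So sections of $(\mathcal L_1\boxtimes\mathcal L_2)^i$ take arbitrary values on $Z_1\times Z_2$.

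The stabilizer in $H$ of a point of $Z_1\times Z_2$ acts trivially on the fiber. Indeed $s_I$ is invariant and vanishes there like $z_1z_2$, while $\chi_1\chi_2=1$ by freeness. Averaging over $H$ finishes the proof. ∎

We choose a linear space of polynomials $\alpha_{I,i}$ on which these values are coordinates.

**The exceptional group.** Let $(k_1,k_2)=(2,4)$. The group $N_2$ maps onto $\Gamma_1$, so it pairs both centers of order four of $\Gamma_1$ with $b_3$. Likewise $N_1$ pairs all four centers of $\Gamma_2$ with $a_3$. Modulo the lattice of Lemma 4.1 these rotations generate $\Gamma$, so there is only one such group.

To form $H$, we add the rotations of order two over $(a_1,b_3)$ and $(a_1,c_3)$, which lie in $\Gamma$. Writing centers for their coordinates, the invariants of the first and third factors are the pencil $v$ of $E_1$ and
$$t=b_3^4,\qquad y=c_3^2,\qquad s=a_1b_1c_1b_3c_3,\qquad s'=(b_1c_1b_3)^2 .$$
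Let $u$ be the pencil of $E_2$, and let $s''$ be the product of $a_3$ with the four coordinates of $E_2$. Put $f_1(v)=a_1^2$ and $f_2(v)=b_1^4c_1^4$, and let $g(u)$ be the quartic of the four centers of $\Gamma_2$. The family is
$$\begin{aligned}s^2+f_2\,(\beta_1y^2+\beta_2t)&=s'y\,f_1,\\ s'^2+y\,\alpha_1(v)\,s'+y\,\alpha_2(v)\,s+y^2\alpha_3(v)&=t\,f_2,\\ s''^2+y^2\beta(u)&=(y^2-t)\,g(u).\end{aligned}\tag{4.3}$$
Here $\beta_1,\beta_2$ are constants and $\alpha_1,\alpha_2$ are linear. The form $\alpha_3$ is quadratic modulo $f_2$, and $\beta$ is quartic modulo $g$.

The coefficients act on the singular lines as follows.

- The $\alpha_i$ deform the two $A_3$ lines $t=f_2=0$ versally.
- $\beta_1$ and $\beta_2$ do the same for the $A_1$ lines $t=f_1=0$ and $y=f_1=0$.
- $\beta$ does the same for the four $A_1$ lines $y^2-t=g=0$.

These are all the free lines. The only other singularities of the punctured affine cone lie at $y=f_2=0$. There the second equation expresses $f_2$ by terms of degree at least two in $(s,s',y)$. The first equation thus remains a nondegenerate quadratic singularity, and the deformation is locally trivial by the equivariant Morse lemma.

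### 4.4 All moduli are present

*Proof of Theorem 2.* The punctured affine cone over $Y$ is smooth outside the lines just discussed. So the family is locally trivial away from the free lines.

The equations of a given direction involve only the coordinates of the two transverse curves. They define a deformation of the cone over a surface, which is versal at the transverse singularities $A_{k_L-1}$. Near a free line the remaining equations are smooth over this cone, because this is so for $Y$.

We make the base change which orders the roots $e_{L,1},\dots,e_{L,k_L}$ of each versal polynomial. The transverse singularities then have a simultaneous resolution [13]. The resulting family satisfies the assumptions of Lemma 2.1.

Its parameters are the moduli of the $E_j$ and the roots, which sum to zero for each $L$. By (2.1) their number is $h$. When all roots vanish, the untwisted periods detect the moduli of the $E_j$. The period over an exceptional curve times a one-cycle of $C_L$ is, to first order, a nonzero multiple of $e_{L,i}-e_{L,i+1}$. The differential of the period map is therefore injective, and the parameter space maps isomorphically onto $\mathcal M$. ∎

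The holomorphic three-form is the usual residue. Let $F^0$ be the undeformed equations and $\sigma_I$ the undeformed values of the $s_I$. Away from the zeros of the $\sigma_I$, solve for the $s_I$ with all other coordinates held fixed. Then
$$\Omega=\frac{\det(\partial F^0/\partial s)(\sigma)}{\det(\partial F/\partial s)(s)}\;dz_1\wedge dz_2\wedge dz_3 .\tag{4.4}$$
On products of one-cycles, (4.4) gives convergent power series whose coefficients are sums of products of elliptic integrals.

### 4.5 Example: $\mathbb Z_{6-II}$ on $SU(2)^2\times SU(3)\times G_2$

Write the three tori of this model as
$$a^3+b^2=1,\qquad w_2^3=f(v),\qquad w_3^2=g(u),$$
where $f$ is a cubic with roots $v_i$ and $g$ is a quartic with roots $u_j$. The invariants are $t=a^3$, $\sigma_2=aw_2$ and $\sigma_3=bw_3$. In affine coordinates, (4.2) becomes
$$s_2^3+\alpha(v)s_2+\tilde\alpha(v)=t\,f(v),\qquad s_3^2+\beta(u)=(1-t)\,g(u).\tag{4.5}$$
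Here $\alpha$ and $\tilde\alpha$ have degree at most two, and $\beta$ has degree at most three. Together with the cross-ratio of $g$, these are the $3+3+4+1=11$ moduli. The three-form is
$$\Omega=\frac{dt\wedge dv\wedge du}{(3s_2^2+\alpha)\,s_3}=\frac{\partial s_2}{\partial\sigma_2}\,\frac{\sigma_3}{s_3}\;dz_1\wedge dz_2\wedge dz_3 .$$

By Lagrange inversion, the coefficient of $\sigma_2^{-m}$ in $\partial s_2/\partial\sigma_2$ is the coefficient of $s^{-m}$ in $(1+\alpha s^{-2}+\tilde\alpha s^{-3})^{(m-1)/3}$. With $m=2k+3l$, the untwisted periods are therefore
$$\Pi=\sum_{k,l,n\ge0}\binom{\frac{m-1}3}{k+l}\binom{k+l}{k}\binom{-\frac12}{n}\oint\frac{dz_1}{a^mb^{2n}}\oint\frac{\alpha^k\tilde\alpha^l\,dz_2}{w_2^m}\oint\frac{(-\beta)^n\,dz_3}{w_3^{2n}}.\tag{4.6}$$
We choose four product cycles which avoid the poles and form a basis of the untwisted homology.

Let $\varpi_2(t)=\oint dv/(3s_2^2+\alpha)$ and $\varpi_3(t)=\oint du/s_3$ be periods of the two elliptic curves (4.5). Each has two independent choices. Up to orientation, the twisted periods are
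$$\oint_{v_i}\frac{dv}{f(v)}\int_{e(v)}^{e'(v)}\varpi_3(t)\,ds_2,\qquad 2\oint_{u_j}\frac{du}{g(u)}\int_{-\sqrt{-\beta}}^{\sqrt{-\beta}}\varpi_2(t)\,ds_3 .\tag{4.7}$$
Here $e,e'$ are roots of $s^3+\alpha s+\tilde\alpha$, and $t$ is taken from the first or the second equation of (4.5), respectively. The chains are closed up inside the fibers $t=0$ and $t=1$, on which $\Omega$ vanishes.

To apply (4.7), take generic coefficients and small contours inside which the roots stay distinct. Then scale $(\alpha,\tilde\alpha,\beta)$ by $(\lambda^2,\lambda^3,\lambda^2)$ with $\lambda$ small. Other values are reached by analytic continuation.

This gives all $4+12+8=24$ periods. The intersection matrix is block diagonal. It consists of the flat block and, for each line, minus the Cartan matrix tensored with the intersection form of $C_L$. So (4.6) and (4.7) determine $K$ in all eleven moduli.

## 5 When is the moduli space symmetric?

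It remains to prove Theorem 1 for $|D|\ge2$.

### 5.1 A hidden automorphism

Let $D=\{1,2\}$ and $n_3\geq3$. Choose the origin so that $\gamma_0=\operatorname{diag}(\zeta,\zeta^{-1},1)\in\Gamma$ with $\zeta^2\neq1$. Put $\phi=\operatorname{diag}(\zeta,1,1)$.

The map $\phi$ commutes with $N_1$, and $\gamma_0^{-1}\phi=\operatorname{diag}(1,\zeta,1)$ commutes with $N_2$. So $\phi$ normalizes $\Gamma'$ and acts on $X'$. Together with $G'$ it generates a finite group, because the translations normalizing $\Gamma'$ form a lattice.

Consider the $(3,0)$- and $(2,1)$-classes in $H^3(X')^{G'}$.

- The untwisted ones are $dz_1dz_2dz_3$ and possibly $dz_1dz_2d\bar z_3$. Both are multiplied by $\zeta$.
- On a 1-line, $\phi$ acts trivially in the transverse directions and multiplies $dz_1$ by $\zeta$.
- The map $\gamma_0^{-1}\phi$ does the same for a 2-line, and $\gamma_0$ acts trivially on invariant classes.

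So $\phi$ acts as $\zeta$ on all these classes, and as $\bar\zeta\neq\zeta$ on their conjugates. It therefore acts trivially on the tangent space of (4.1). By linearization of the finite group action, it fixes $\mathcal M$ pointwise.

Hence $\Omega$ stays in the constant $\zeta$-eigenspace, which has dimension $h+1$ and signature $(1,h)$. This gives (2.3) and completes case (ii).

### 5.2 The Yukawa coupling at the orbifold point

For $u\in T_0\oplus T_j$, Proposition 3.1 shows that $\kappa(u,v,w)=0$ whenever $v$ and $w$ lie in different summands. So no term of $\kappa$ involves twisted moduli of two directions. The remaining terms are read off from $\Omega=\omega\wedge dz_j$:
$$\kappa=\epsilon\,U_1U_2U_3+\sum_{j\in D,\ j\text{ real}}U_j\,q_j(x_j),\qquad x_j\in T_j.\tag{5.1}$$
Each $q_j$ is a nondegenerate quadratic form. The first term is present exactly when $P=\mathbb Z_2\times\mathbb Z_2$.

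By the classification of Cremmer and Van Proeyen [14], the cubic of a locally symmetric special Kähler manifold is one of the following:

- identically zero;
- $t^3$ with $h=1$, or $t\,Q(y)$ with $Q$ nondegenerate in the other $h-1$ variables;
- the norm of a simple Jordan algebra of degree three, with $h=6,9,15,27$. Such a norm is irreducible, and its Hessian determinant is a nonzero multiple of a power of the norm.

In the last two cases the cubic has this form at every point.

Suppose $D$ contains a real axis. If $P\ne\mathbb Z_2\times\mathbb Z_2$, the cubic (5.1) is nonzero and independent of the other twisted directions. It is not in the list.

If $P=\mathbb Z_2\times\mathbb Z_2$ and $1,2\in D$, the cubic is
$$U_1(\epsilon U_2U_3+q_1)+(U_2q_2+U_3q_3).$$
The two brackets are coprime, so it is irreducible and would have to be a Jordan norm.

- If some $\dim T_j\ge2$, the Hessian degenerates on the whole hyperplane $U_j=0$, since any vector of $T_j$ orthogonal to $x_j$ is in its kernel.
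- Otherwise we need $h=6$ and all $\dim T_j=1$. At $U=0$, $x=(1,1,1)$, the cubic vanishes but the Hessian is nondegenerate.

Both are impossible for a Jordan norm. So $\mathcal M$ is not locally symmetric.

Now suppose $D$ contains no real axis. Then $\kappa=0$ at the orbifold point, and local symmetry would force $\kappa\equiv0$. By Lemma 2.1, the modulus of an unresolved curve $C_L$ could then never vary. We show that it does vary in the two remaining situations:

- $1,2\in D$ and $n_3\le2$;
- $|D|=3$ and all $n_j\geq3$.

### 5.3 One free line moves the modulus of another

Let $1,2\in D$ be non-real axes, and let $n_3\le2$. Then $\chi_1^2$ and $\chi_2^2$ are trivial on $R_3$, so they are nontrivial characters of $\Gamma_3$. Choose a free 1-line over $z_3=p_1$ and a free 2-line over $z_3=p_2$. Write $\rho=e^{2\pi i/3}$.

**Lemma 5.1.** *For $i=1,2$, the character $\chi_i^2$ is trivial on the stabilizer of $p_i$.*

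*Proof.* We use that an element without eigenvalue 1 has a fixed point, which lies in every plane $z_3=p$ that the element preserves.

First, the signature is not $(2,3,6)$. If it were, $\chi_1$ and $\chi_2$ would have order three or six, since order four for one would force order twelve for the other. Their squares would be $\chi_3^{\pm2}$, with product $\chi_3^{-2}$. So both squares would equal $\chi_3^2$.

All 1-lines and 2-lines would then have order two, and $P$ would contain $\rho\cdot(1,-1,-1)$ and $\rho\cdot(-1,1,-1)$. The cubes of such elements give a 1-line and a 2-line over the center of order six. By (F), both $p_1$ and $p_2$ would have to be the center of order two, which (F) also forbids.

For the other signatures, the rotation $r$ about the free line generates the stabilizer in $\Gamma_3$, unless the line has order two and the center has order four. In that case let $\gamma$ fix $p_1$, with $\chi_3(\gamma)=\pm i$, and suppose $\chi_1(\gamma)=\pm i$. Replacing $\gamma$ by $\gamma r$ if necessary, we get $\chi_2(\gamma)=-1$. Then $\gamma^2$ is a rotation about a 2-line over $p_1$, contradicting (F). The argument for $p_2$ is the same. ∎

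**The family.** Take the K3 surface $\Sigma$ of direction 2, with its group $G$ and eigenspace $V$. The coordinate $z_3$ induces a genus one fibration $t:\Sigma\to\mathbb C/R_2=\mathbb P^1$.

Let $r$ be a nontrivial rotation about the chosen 1-line, and put $\eta=\chi_3(r)$. Choose $t$ so that $t(p_1)=0$ and $t\circ r=\eta t$. By (F), $t$ is a local coordinate at $p_1$, and the fiber $F_0$ over it is smooth.

Let $x\in V$ be a combination of exceptional curves. Write $x=\sum_px_p$, where $x_p$ is supported in the fiber over $p$. Consider the family with periods $[\omega]=[\omega_0]+\varepsilon x$.

The fiber class is orthogonal to $V$, so the fibration deforms equivariantly. The fiber $F_0$ stays pointwise fixed by $r$ and is isogenous to the curve $C_L$ of the 1-line. Near $F_0$ write $\omega=dt\wedge\varpi(t)$. Regard $\varpi(t)$ as a class in the first cohomology of the fiber, with intersection pairing $\langle\,,\rangle$.

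The next identity is an application of the Riemann bilinear relations, similar in spirit to Matone's relation [15].

**Lemma 5.2.**
$$\pm2\pi i\,\langle\partial_\varepsilon\varpi,\varpi\rangle\big|_{t=0}=\varepsilon\sum_p\frac{x_p\cdot x_p}{t(p)^2}+O(\varepsilon^2).\tag{5.2}$$

*Proof.* Take $\varepsilon$ real. Trivialize the family smoothly and $r$-equivariantly, preserving $t$ on a tube $N$ around $F_0$. We compute $J=\int_xt^{-2}\omega$ in two ways.

At $\varepsilon=0$, both $\omega$ and $t^{-2}-t(p)^{-2}$ restrict to zero on the curves of $x_p$. So
$$J=\sum_pt(p)^{-2}\int_{x_p}\omega+O(\varepsilon^2),$$
which is the right side of (5.2).

On the other hand, $\dot\omega=\partial_\varepsilon\omega$ has class $x$. Write $\dot\omega=\nu+d\theta$, where $\nu$ is a Poincaré dual of $x$ supported outside $N$. By averaging we may assume $r^*\theta=\eta\theta$. Differentiating $\omega\wedge\omega=0$ gives $\dot\omega\wedge\omega=0$. Stokes' theorem then yields
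$$J=\int\nu\wedge t^{-2}\omega=\int_{\partial N}\theta\wedge t^{-2}\omega .$$
On $N$ we have $d\theta=dt\wedge\dot\varpi$. So $\theta$ is closed on each fiber, and its class $\vartheta(t)$ is holomorphic with $\vartheta'=\dot\varpi$. Equivariance gives $\vartheta(0)=0$. Integrating over the fibers,
$$J=\pm\oint\langle\vartheta(t),\varpi(t)\rangle\,\frac{dt}{t^2}=\pm2\pi i\,\langle\dot\varpi(0),\varpi(0)\rangle .\qquad∎$$

The left side of (5.2) vanishes if the modulus of $F_0$ is constant. So it suffices to find an $x$ for which the sum is nonzero.

**The sum does not vanish.** Let $e$ be an exceptional curve over the chosen 2-line, and put
$$x=\sum_{\gamma\in G}\chi_2(\gamma)\,\gamma^*e .$$
By Lemma 5.1, $x_{p_2}$ has real coefficients. By freeness, the coefficient of $e$ is positive. So $x_{p_2}\cdot x_{p_2}<0$.

By equivariance, $x_{\gamma p}\cdot x_{\gamma p}=\chi_2(\gamma)^{-2}\,x_p\cdot x_p$. The sum in (5.2) is thus a nonzero multiple of $\varphi(p_2)$, where
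$$\varphi(z)=\sum_{\gamma\in G}\chi_2(\gamma)^{-2}\,t(\gamma z)^{-2},\qquad\varphi(\gamma z)=\chi_2(\gamma)^2\varphi(z).$$

This meromorphic function of $z_3$ has poles only on the orbit of $p_1$. The leading coefficient at $p_1$ is a sum of terms $(\chi_2\chi_3)^{-2}=\chi_1^2$ over the stabilizer. By Lemma 5.1 each term is 1, so the pole has order exactly two.

A power of $\varphi$ descends to $\mathbb C/\Gamma_3=\mathbb P^1$. Hence, with $m_p=1$ at ordinary points,
$$\sum_{\text{zeros }p\text{ mod }\Gamma_3}\frac{\operatorname{ord}_p\varphi}{m_p}=\frac2{m_{p_1}}\le1 .$$

Suppose $\varphi(p_2)=0$. By Lemma 5.1, the order of this zero is a multiple of $m_{p_2}$. So $m_{p_1}=2$, and there are no other zeros. Then $\operatorname{ord}_p\varphi$ is divisible by $m_p$ at every point, so $\chi_2^2$ is trivial on every stabilizer. The stabilizers generate $\Gamma_3$, so the second axis is real. This is a contradiction, and hence $\kappa\not\equiv0$.

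### 5.4 The last configuration

Let $|D|=3$ and all $n_j\ge3$. We first determine $\Gamma$.

If some $n_j=4$, then $P$ has exponent four. So all $n_j=4$ and $P=\mathbb Z_4\times\mathbb Z_4$. By (F), some free line lies over a center of order four of $\Gamma_3$. The stabilizer of this center contains $R_3$ and so maps onto $P$. It thus has elements with linear parts $(i,-1,i)$ and $(-1,i,i)$. Their squares contradict (F).

So all $n_j$ are divisible by three, and $P$ contains the scalar $\rho$. Suppose $P$ contained an involution, say $(1,-1,-1)$. The cube of an element with linear part $\rho\cdot(1,-1,-1)$ would be a rotation, so $n_1=6$. By (G), $R_1$ would map onto $\Gamma_3$, contradicting (F). Hence $P=\mathbb Z_3\times\mathbb Z_3$.

Now $N_1N_2$ maps onto $\Gamma_3$, so $\Gamma=N_1N_2R_3$. By (F), $R_3$ has the same images of index three in $\Gamma_1$ and $\Gamma_2$ as $N_3$. The translations in these images are the commutator lattices, which lie in $\Gamma'$ by Lemma 4.1. So $\Gamma=\Gamma'$.

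The graph consists of three disjoint edges. Write $E_j$ as $a_j^3+b_j^3=c_j^3$, and put $t_j=a_j^3$ and $s_j=a_jb_{j+1}$, with indices modulo three. Then (4.2) contains the subfamily
$$s_j^3+\alpha_j\,c_j^2c_{j+1}^2\,s_j=t_j\,(c_{j+1}^3-t_{j+1}),\qquad j=1,2,3 .$$

Set $\alpha_2=0$. The free line $s_2=t_2=c_3^3-t_3=0$ then stays singular. In the gauge $c_2=c_3=1$, adding the other two equations shows that it is the plane cubic
$$s_1^3+\alpha_1c_1^2s_1+s_3^3+\alpha_3c_1^2s_3=c_1^3 .$$
This cubic is smooth for $\alpha_1=\alpha_3=0$. It has a single node for $\alpha_1=\alpha_3=-3e^2$ with $4e^3=1$. Its $j$-invariant is therefore a nonconstant rational function of $(\alpha_1,\alpha_3)$.

By Lemma 2.1, $\kappa\not\equiv0$. This completes the proof of Theorem 1. ∎

# Part II. Applications in String Phenomenology

## 6 Fluxes and the twisted moduli

### 6.1 Vacuum structure

The periods of Part I give the flux superpotential $W_{\rm flux}=\int(F_3-SH_3)\wedge\Omega$ and the tree-level Kähler potential, with all twisted moduli included.

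The test for a KKLT candidate in [1] is that the scalar mass matrix be positive at the supersymmetric AdS vacuum. It excludes the seven models without complex structure moduli. Theorem 1 provides a second obstruction.

In case (ii), the locus fixed by an O3/O7 involution is again a ball. Let $h_-$ be its dimension.

**Proposition 6.1.** *Consider case (ii) with the tree-level Kähler potential.*

*(a) For any flux, at any solution of $D_SW_{\rm flux}=D_aW_{\rm flux}=0$, the matrix $D_AD_BW_{\rm flux}$ has at least $h_--1$ null vectors.*

*(b) Let $W=W_{\rm flux}+W_{\rm np}(T)$, where $W_{\rm np}$ is independent of $x$ in the gauge (2.3). If $h_-\geq3$, every supersymmetric AdS vacuum has at least $h_--2$ complex scalars with $m^2=-2m_{3/2}^2$.*

*Proof.* Move the vacuum to the center of the ball by an element of $SU(1,h_-)$. There $K=|x|^2+O(|x|^4)$.

The superpotential depends on $x$ only through three affine functions. Two come from $F_3$ and $H_3$. The third multiplies $W_{\rm np}$ and comes from the change of gauge. The condition $D_aW=\partial_aW=0$ is a nontrivial linear relation among their gradients.

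So $W$ is independent of at least $h_--2$ coordinates, and of at least $h_--1$ if $W_{\rm np}=0$. This proves (a). Along such a coordinate, the quadratic part of the scalar potential is $(1-3)\,e^K|W|^2|x|^2$. This proves (b). ∎

### 6.2 Example: four more models fail the test

Consider the models

- $\mathbb Z_{6-I}$ on $SU(3)\times G_2^2$,
- $\mathbb Z_{6-II}$ on $SU(3)\times SO(8)$,
- $\mathbb Z_{8-I}$ on $SO(5)\times SO(9)$,
- $\mathbb Z_{12-I}$ on $SU(3)\times F_4$.

Each contains the half-turn about the axis $j\in D$. On the quotient, the orientifold involution $I_6:z\mapsto-z$ therefore equals the reflection of $z_j$ alone. It lifts to $(\mathrm{id},-1)$ on $\Sigma\times E$.

By (3.1), all three-forms are odd, so $h_-=5,5,3,5$ respectively. In [1], the forms on lines preserved by $I_6$ are counted as even. They contain the factor $dz_j$, however, which changes sign.

By Proposition 6.1, these four orientifolds fail the positivity test for every choice of flux, as long as the instanton prefactors are constant. Prefactors or uplift terms which depend on the complex structure can change this conclusion. They do not affect part (a).

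## 7 Conclusions and Summary

We have extended the resolved toroidal orbifolds of [1] to their full local deformation spaces, for all Abelian point groups, lattices and roto-translations. For parallel free lines the periods are linear or quadratic in the twisted moduli. For lines of several directions they are periods of explicit complete intersections. Whether the moduli space is symmetric can be read off from the rotations in the space group.

Together with the intersection rings of [1], this completes the tree-level Kähler potential of the geometric moduli for all 26 Coxeter models.

Three questions are not treated here. Our cycles form a rational basis, so finding the smallest quantized fluxes and comparing them with the tadpole needs the integral lattice as well. We have not determined the discrete identifications of the global moduli spaces. Finally, for non-Abelian point groups, elliptic fixed lines can intersect, and rule (F) fails.

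## Bibliography

[1] S. Reffert, *Toroidal Orbifolds: Resolutions, Orientifolds and Applications in String Phenomenology*, hep-th/0609040.

[2] D. Lüst, S. Reffert, E. Scheidegger, S. Stieberger, *Resolved toroidal orbifolds and their orientifolds*, hep-th/0609014.

[3] C. Borcea, *K3 surfaces with involution and mirror pairs of Calabi–Yau manifolds*, in Mirror Symmetry II (1997); C. Voisin, *Miroirs et involutions sur les surfaces K3*, Astérisque 218 (1993).

[4] J. C. Rohde, *Maximal automorphisms of Calabi–Yau manifolds versus maximally unipotent monodromy*, Manuscripta Math. 131 (2010); A. Garbagnati, B. van Geemen, arXiv:1005.0478; A. Garbagnati, arXiv:1005.0094; A. Cattaneo, A. Garbagnati, arXiv:1312.3481.

[5] R. Donagi, K. Wendland, *On orbifolds and free fermion constructions*, arXiv:0809.0330.

[6] R. Donagi, M. Macerato, E. Sharpe, *On the global moduli of Calabi–Yau threefolds*, arXiv:1707.05322.

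[7] M. Blaszczyk, S. Groot Nibbelink, F. Ruehle, *Gauged linear sigma models for toroidal orbifold resolutions*, arXiv:1111.5852.

[8] A. Mavlyutov, *Embedding of Calabi–Yau deformations into toric varieties*, Math. Ann. 333 (2005); L. B. Anderson, J. Gray, E. Sharpe, A. H. Zhang, *GLSMs for non-polynomial deformations and generalized complete intersection Calabi–Yau manifolds*, arXiv:2610.12554.

[9] M. Fischer, M. Ratz, J. Torrado, P. K. S. Vaudrevange, *Classification of symmetric toroidal orbifolds*, arXiv:1209.3906.

[10] T. Yasuda, *Twisted jets, motivic measures and orbifold cohomology*, Compos. Math. 140 (2004).

[11] T. Bridgeland, A. King, M. Reid, *The McKay correspondence as an equivalence of derived categories*, J. Amer. Math. Soc. 14 (2001); J.-C. Chen, H.-H. Tseng, *A note on derived McKay correspondence*, Math. Res. Lett. 15 (2008).

[12] J. Kollár, *Flops*, Nagoya Math. J. 113 (1989); J. Kollár, S. Mori, *Classification of three-dimensional flips*, J. Amer. Math. Soc. 5 (1992), Chapters 11 and 12.

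[13] E. Brieskorn, *Über die Auflösung gewisser Singularitäten von holomorphen Abbildungen*, Math. Ann. 166 (1966).

[14] E. Cremmer, A. Van Proeyen, *Classification of Kähler manifolds in $N=2$ vector multiplet–supergravity couplings*, Class. Quantum Grav. 2 (1985).

[15] M. Matone, *Instantons and recursion relations in $N=2$ SUSY gauge theory*, Phys. Lett. B 357 (1995).
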